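# Logarithmic Sobolev constants of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first two terms in the asymptotics of the logarithmic Sobolev constant and the modified logarithmic Sobolev constant of simple random walk on a sparse random graph with $n$ vertices and minimal degree $d\ge3$. Both constants are asymptotic to an explicit multiple of $1/\log n$ that depends on $d$ only. For random regular graphs the relative correction is of order $(\log n)^{-2/3}$ and involves the first zero of the Airy function. No regular graph does better in either term, so that we obtain entropic versions of the theorems of Alon–Boppana and Friedman. For the configuration model with non-constant degrees the relative correction is of order $(\log\log n)^{-2}$, and we identify its coefficient. No bound on the maximal degree is needed.

## 1. Introduction and main results

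Section 1.1 describes the problem and Section 1.2 fixes the notation. The results for regular graphs are in Section 1.3 and those for the configuration model in Section 1.4. Section 1.5 interprets them and relates the method to earlier work.

### 1.1. Entropy decay on expanders

Three constants measure how fast a reversible Markov chain approaches equilibrium. The *spectral gap* is the decay rate of the variance. The *modified logarithmic Sobolev constant* is the decay rate of the relative entropy. The *logarithmic Sobolev constant* governs hypercontractivity. See [DS96, BT06] for background.

The last two constants solve non-convex variational problems, and are known sharply in few cases. The known examples are highly symmetric: complete graphs and hypercubes [DS96], cycles [FI26] and, asymptotically, the transvection walk [W26].

For the spectral gap of sparse regular graphs the picture is classical. The Alon–Boppana bound [N91] says that a large $d$-regular graph has gap at most $1-2\sqrt{d-1}/d+o(1)$, and Friedman [F08] proved that random regular graphs attain this value. We ask the same questions for entropy. How fast can entropy decay on a $d$-regular graph? Are random graphs optimal? What changes when the degrees are not constant?

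On bounded-degree expanders with $n$ vertices, both logarithmic Sobolev constants are known to be of order $1/\log n$ [BT06]. One sharp statement can be assembled from the literature. For the unmodified constant of a random regular graph, the leading term follows from Friedman's theorem, the comparison with the spectral gap in [DS96], and the test functions of [N91]. We do not claim that term as new. To our knowledge, the other leading terms and all the second-order terms below are new.

### 1.2. Logarithmic Sobolev constants of a graph

Let $G=(V,E)$ be a finite multigraph, with loops counted twice in the degree. Write
$$\operatorname{vol}(S)=\sum_{x\in S}\deg(x),\qquad N=\operatorname{vol}(V),\qquad \mu(x)=\deg(x)/N .$$
Thus $\mu$ is the stationary law of simple random walk. For $f\colon V\to(0,\infty)$, set
$$\operatorname{Ent}(f)=\mu(f\log f)-\mu(f)\log\mu(f),\qquad \mathcal E_\Phi(f)=\frac1N\sum_{\{x,y\}\in E}\Phi(f(x),f(y)).$$
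We study
$$\alpha_\Phi(G)=\inf\big\{\mathcal E_\Phi(f)/\operatorname{Ent}(f)\colon f\text{ non-constant}\big\},$$
where $\Phi$ satisfies the following.

**Assumption (Φ).** The function $\Phi\colon(0,\infty)^2\to[0,\infty)$ is smooth, symmetric and homogeneous of degree one. Moreover $\Phi(1,1)=0$, $\partial_2^2\Phi>0$, and $\Phi(1,b)=O(\log(1/b))$ as $b\downarrow0$.

Fix an integer $d\ge3$ and define
$$q=d-1,\qquad \ell=\log q,\qquad h=\frac{\Phi(q,1)}{d},\qquad \sigma=\frac{2\,\partial_2^2\Phi(q,1)}{d}.\tag{1.1}$$
The two main examples are:

| constant $\alpha_\Phi$ | $\Phi(a,b)$ | $h$ | $\sigma$ |
|---|---|---|---|
| logarithmic Sobolev | $(\sqrt a-\sqrt b)^2$ | $1-\frac{2\sqrt{d-1}}d$ | $\frac{\sqrt{d-1}}d$ |
| modified logarithmic Sobolev | $(a-b)\log(a/b)$ | $\frac{d-2}d\log(d-1)$ | $2$ |

In the second case, $\alpha_\Phi(G)$ is the largest $\alpha$ such that $\operatorname{Ent}(P_tf)\le e^{-\alpha t}\operatorname{Ent}(f)$ for all $f$ and $t$, where $(P_t)$ is the semigroup of the rate-one walk. Assumption (Φ) also covers $\Phi(a,b)=(a^{1/p}-b^{1/p})(a^{1-1/p}-b^{1-1/p})$ for $p>1$. Up to normalisation, this gives the $p$-logarithmic Sobolev constants of [MOS13].

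We write *whp* for "with probability tending to one as $n\to\infty$".

### 1.3. Results: Regular graphs

Let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$.

**Theorem 1.1. [Universal upper bound]** *Under Assumption (Φ), uniformly over all simple $d$-regular graphs $G$ with $n$ vertices, as $n\to\infty$,*
$$\alpha_\Phi(G)\log n\le h+(\zeta+o(1))\,\sigma^{1/3}\Big(\frac{h\ell}{\log n}\Big)^{2/3}.$$

**Theorem 1.2. [Random regular graphs are optimal]** *Let $G_n$ be a uniform random simple $d$-regular graph with $n$ vertices, where $nd$ is even. Under Assumption (Φ), whp,*
$$\alpha_\Phi(G_n)\log n= h+(\zeta+o(1))\,\sigma^{1/3}\Big(\frac{h\ell}{\log n}\Big)^{2/3}.$$

Both theorems are proved in Section 4. In particular, the inverse of the modified constant is asymptotic to $\frac d{d-2}\log_{d-1}n$, which is the cutoff time found by Lubetzky and Sly [LS10].

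### 1.4. Results: Configuration model

For each $n$, let $d_1,\dots,d_n$ be positive integers with even sum $N$. Give $d_i$ half-edges to vertex $i$ and pair all the half-edges uniformly at random. Denote the resulting multigraph by $\mathcal{CM}_n$. Let
$$p_n=\frac dN\,\#\{i\colon d_i=d\}$$
be the fraction of half-edges that belong to vertices of degree $d$.

**Assumption (IR).** All degrees are at least $d$, and there is a $c_0>0$ such that $c_0\le p_n\le1-c_0$ for all large $n$.

This implies $dn\le N\le dn/c_0$. The large degrees are not restricted in any other way.

**Theorem 1.3. [Irregular random graphs]** *Under Assumptions (Φ) and (IR), whp,*
$$\alpha_\Phi(\mathcal{CM}_n)\log n=h+(1+o(1))\,\frac{\pi^2\sigma\ell^2}{(\log\log n)^2}.$$
*If in addition $\sum_id_i^2=O(n)$, then the same holds for the uniform simple graph with these degrees.*

The proof is in Section 5. The theorem applies, for instance, to i.i.d. degrees from any non-constant law with finite mean and minimal value $d\ge 3$, including power laws.

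### 1.5. Discussion

**The leading term.** We first explain the formulas heuristically. Write a probability law on $V$ as $f\mu$. If the law lives on $n^{o(1)}$ vertices, then $\operatorname{Ent}(f)\sim\log n$. Small sets in a sparse random graph are almost forests, so we should minimise the energy on a tree. The best choice is the $d$-regular tree, with a function that decays by a factor close to $q$ per generation. Its energy is close to $h$.

**The correction.** Suppose that generation $j$ carries mass $\psi(j)^2$, with $\psi$ varying slowly. The excess energy is about $\sigma\int(\psi')^2$, with a Dirichlet condition at the root. The loss in $\operatorname{Ent}(f)$ is about $\ell\int j\psi^2$.

On a regular graph these two effects balance after order $(\log n)^{1/3}$ generations, which leads to the Airy operator. On an irregular graph the largest regular subtrees have only about $\log_q\log n$ generations. The relevant operator is then the Dirichlet Laplacian on an interval of that length.

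**Method and related work.** The main difficulty is the lower bound, which must hold for all functions on a graph without symmetry. We orient the edges so that, in a weighted sense, almost every vertex of the support has at most one incoming edge. We then bound $\Phi$ on each edge by a tangent plane. Its slope is a convex function of a superadditive weight of the subtree below the edge, and Jensen's inequality reduces the problem to a Riccati inequality in one variable. Friedman's theorem is not used.

Several ingredients have precedents.

- Orientations with small in-degree go back to Hakimi [H65]. They were used to bound spectral radii by Hayes [Ha06].
- For the quadratic energy, the tangent-plane bound is the usual ground state representation. In that case, Faber–Krahn inequalities on regular trees are due to Leydold [L97] and Pruss [P98].
- Sharp lower bounds on entropy production, with equality on trees, were proved for groups by Gouëzel, Mathéus and Maucourant [GMM15].
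- Our thickening of the set of vertices of large degree is an elementary instance of Sznitman's enlargement of obstacles [S98].

### 1.6. Open questions

**Fluctuations.** We do not identify the fluctuations of $\alpha_\Phi(G_n)$. We expect that short cycles contribute at order $(\log n)^{-2}$.

**Explicit graphs.** We do not know whether the classical Ramanujan graphs attain the second term in Theorem 1.1.

**Growing degree.** Our error terms are not uniform in $d$.

### 1.7. Outline

Section 2 collects facts about $\Phi$ and about the configuration model, and reduces the lower bound to functions with small support. Section 3 bounds the energy of such functions. Sections 4 and 5 prove the theorems.

## 2. Preliminaries

Sections 2.1 and 2.2 concern the energy, Section 2.3 the random graph, and Section 2.4 the reduction to small supports. Constants $c,C$ may change from line to line. They may depend on $\Phi$, $d$ and parameters that have been fixed, but never on $n$ or on the scale $L$ used below.

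### 2.1. Energy, entropy and tangent planes

For $g\colon V\to[0,\infty)$, put
$$\|g\|=\sum_x\deg(x)g(x),\qquad J(g)=\sum_x\deg(x)g(x)\log\frac1{g(x)},$$
with $0\log(1/0)=0$. If $\|g\|\le1$, then every term of $J(g)$ is non-negative. For $g>0$, put $I(g)=\sum_{\{x,y\}\in E}\Phi(g(x),g(y))$. The choice $f=Ng$ shows that
$$\alpha_\Phi(G)\le\frac{I(g)}{\log N-J(g)}\qquad\text{if }g>0,\ \|g\|=1,\ J(g)<\log N.\tag{2.1}$$

By Assumption (Φ), the function $\Phi(a,b)=a\Phi(1,b/a)$ is convex, and
$$c(\sqrt a-\sqrt b)^2\le\Phi(a,b)\le C(a\vee b)\big(1+|\log(a/b)|\big).\tag{2.2}$$
Let $\tau(s)=\partial_1\Phi(e^s,1)$. Then $\tau(0)=0$, $\tau'>0$ and $\partial_2\Phi(e^s,1)=\tau(-s)$. Convexity and homogeneity give
$$\Phi(a,b)\ge\tau(s)a+\tau(-s)b,\quad\text{with equality if and only if }a/b=e^s.\tag{2.3}$$
Set $\kappa=\tau(\ell)-\tau(-\ell)>0$. Taking $s=\ell$, and $(a,b)=(q,1)$ or $(1,1)$, we obtain
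$$q\tau(\ell)+\tau(-\ell)=dh,\qquad\tau(\ell)-h=\frac\kappa d,\qquad\tau(\ell)+\tau(-\ell)<0.\tag{2.4}$$

Since $\Phi(a,b)$ may diverge as $b\downarrow0$, we also use the truncation
$$\widetilde\Phi(a,b)=\max_{|s|\le2\ell}\,[\tau(s)a+\tau(-s)b],\qquad a,b\ge0.$$
It is symmetric, homogeneous and Lipschitz, and $0\le\widetilde\Phi\le\Phi$. Let $\widetilde I$ be the analogue of $I$ with $\widetilde\Phi$ in place of $\Phi$. Define the remainder
$$R(a,b)=\widetilde\Phi(a,b)-\tau(\ell)a-\tau(-\ell)b\ge0 .$$

**Lemma 2.1. [The remainder]** *There are $w_0>0$ and a function $\Lambda$ on $[-w_0,w_0]$ such that, for all $a,b\ge0$ and $|w|\le w_0$,*
$$R(a,b)\ge\frac wq\,a-\Lambda(w)\,b,\qquad\Lambda(w)=w+\frac{w^2}{d\sigma}+O(|w|^3).\tag{2.5}$$
*Moreover,*
$$a\vee b\le C\,[a\wedge b+R(a,b)],\qquad a\vee b\le C\,[a\wedge b+\widetilde\Phi(a,b)].\tag{2.6}$$

*Proof.* For $s$ near $\ell$, put $w=q(\tau(s)-\tau(\ell))$ and $\Lambda(w)=\tau(-\ell)-\tau(-s)$. The inequality in (2.5) then follows from the definition of $\widetilde\Phi$.

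The right-hand side of (2.3) is maximal at $e^s=a/b$, so $\tau'(-s)=e^s\tau'(s)$. Hence $\Lambda'(w)=e^{s-\ell}$, and $\Lambda''(0)=1/(q\tau'(\ell))=1/\tau'(-\ell)$. Differentiating $\tau(-s)=\partial_2\Phi(q,qe^{-s})$ at $s=\ell$ gives $\tau'(-\ell)=d\sigma/2$. This proves the expansion.

Both $R$ and $\widetilde\Phi$ are continuous, non-negative, and positive at $(1,0)$ and $(0,1)$. So (2.6) follows from homogeneity and compactness. ∎

### 2.2. Radial functions

Let $\mathcal T_d$ be the infinite $d$-regular tree with one marked edge. *Level* $j\ge0$ consists of the $2q^j$ vertices at distance $j$ from that edge. Given weights $u_j>0$, define the *radial function*
$$g(x)=\frac{u_j\,q^{-j}}{2d}\qquad\text{for }x\text{ on level }j.\tag{2.7}$$
Level $j$ contributes $u_j$ to $\|g\|$. The marked edge contributes nothing to $I(g)$, while the edges between levels $j$ and $j+1$ contribute $\Phi(qu_j,u_{j+1})/d$. By Taylor's formula, uniformly for $u'/u$ in compact subsets of $(0,\infty)$,
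$$\Phi(qu,u')=q\tau(\ell)u+\tau(-\ell)u'+d\sigma\big(\sqrt u-\sqrt{u'}\big)^2\big[1+O(|\log(u'/u)|)\big].\tag{2.8}$$

### 2.3. Geometry of the configuration model

Let $e(S)$ be the number of edges with both ends in $S$. We call $S$ *$\eta$-sparse* if
$$e(A)\le|A|+\eta\operatorname{vol}(A)\qquad\text{for all }A\subset S.$$
The next lemma is a standard first-moment estimate. We include the proof because we need it without a bound on the degrees.

**Lemma 2.2. [Expansion and sparsity]** *There is a $c_1>0$ such that, for all degree sequences with degrees at least $3$ and every fixed $\varepsilon\in(0,1)$, the following hold whp in $\mathcal{CM}_n$.*

(a) *At least $c_1\operatorname{vol}(S)$ edges leave every set $S$ with $\operatorname{vol}(S)\le N/2$.*

(b) *Every set of volume at most $N^{1-\varepsilon}$ is $\eta$-sparse, with $\eta=8/(\varepsilon\log N)$.*

*Proof.* Let $m=N/2$. A given set of $2r$ half-edges is paired within itself with probability $\binom mr/\binom{2m}{2r}\le1/\binom mr$. Hence, for a set $S$ of volume $v$,
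$$\mathbb P(e(S)\ge r)\le\binom v{2r}\Big/\binom mr.\tag{2.9}$$
Only the case $2r\le v$ matters.

(a) Let $H(x)=-x\log x-(1-x)\log(1-x)$. Fix $v\le N/2$ and put $x=v/N$. A set of volume $v$ that violates (a) has $e(S)\ge r:=\lceil(1-c_1)v/2\rceil$. Since $n\le N/3$, the number of sets of volume $v$ is at most
$$\sum_{s\le v/3}\binom ns\le\Big(\frac x{1-x}\Big)^{-v/3}\Big(1+\frac x{1-x}\Big)^{N/3}=e^{NH(x)/3}.$$
For $c_1\le\frac12$ we have $\binom v{2r}\le e^{vH(c_1)}$. By Stirling's formula and the concavity of $H$,
$$\binom mr\ge(8r)^{-1/2}e^{mH(r/m)}\ge(8v)^{-1/2}e^{(1-c_1)NH(x)/2}.$$
Also $NH(x)\ge v\log(N/v)\ge v\log2$. For small $c_1$, the expected number of violating sets is therefore at most $\sum_{1\le v\le N/2}\sqrt{8v}\,(v/N)^{v/10}$, which tends to zero.

(b) Consider sets with $s$ vertices and volume $v\le N^{1-\varepsilon}$. Let $j=\lfloor\eta v\rfloor+1\ge(1+\eta v)/2$. By (2.9) and $\binom mr\ge(m/r)^r$, the expected number of such sets with at least $s+j$ edges is at most
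$$\Big(\frac{eN}s\Big)^s2^v\Big(\frac vN\Big)^{s+j}\le(2e)^vN^{-\varepsilon j}\le(2e^{-3})^vN^{-\varepsilon/2}.$$
Here we used $(ev/s)^s\le e^v$. The sum over $1\le s\le v$ and over $v$ tends to zero. ∎

Cheeger's inequality [LP17, Chapter 13] says that the spectral gap is at least half the square of the conductance. Together with (a) and (2.2), it gives a constant $\gamma>0$ such that, whp,
$$\mathcal E_\Phi(f)\ge\gamma\operatorname{Var}_\mu(\sqrt f)\qquad\text{for all }f>0.\tag{2.10}$$

For $k\in\mathbb N$, let $Q_k$ be the set of vertices at distance more than $k$ from every vertex of degree larger than $d$.

**Lemma 2.3. [Size of the regular regions]** *Under Assumption (IR), there is a $k\in\mathbb N$ such that the following hold whp in $\mathcal{CM}_n$.*

(a) *Every connected component of $Q_k$ has at most $\log N$ vertices.*

(b) *With $L=\lfloor\log_q(\log n/\log\log n)\rfloor$, the graph contains a copy of levels $0,\dots,L+1$ of $\mathcal T_d$ all of whose vertices have degree $d$ in $\mathcal{CM}_n$.*

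*Proof.* (a) Let $s=\lceil\log N\rceil$. Fix an integer $B$ so large that $nd^{2s}(1-c_0)^{Bs-1}\to0$, and then $k$ with $(1+c_1)^k\ge B$.

Suppose that the conclusion of Lemma 2.2(a) holds and that $A\subset Q_k$ is connected with $s$ vertices. For $j\le k$, the $j$-neighbourhood $A_j$ of $A$ consists of $O(\log N)$ vertices, all of degree $d$. Hence $|A_{j+1}|\ge(1+c_1)|A_j|$ for $j<k$, and so $|A_k|\ge Bs$.

The set $A$ is the range of a walk with $2(s-1)$ steps. Such a walk is specified by its starting vertex and by the labels, in $\{1,\dots,d\}$, of the half-edges through which it leaves. There are at most $nd^{2s}$ such codes.

Fix a code. Reveal the pairing along the walk, and then in breadth-first order from its range. In the situation above, the first $Bs-1$ revealed pairs avoid all vertices of degree larger than $d$. As long as no such vertex has been met, the next pair meets one with conditional probability at least $1-p_n\ge c_0$. A union bound over the codes proves (a).

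(b) The required tree has $t\le4q^{L+1}=o(\log n)$ vertices. We make $\lfloor\sqrt n\rfloor$ successive attempts to grow it. Each attempt starts at an untouched vertex of degree $d$ and reveals one pair at a time. It is abandoned when a pair fails to lead to an untouched vertex of degree $d$.

Only $o(n)$ vertices are ever touched, so each step succeeds with conditional probability at least $c_0/2$. Each attempt therefore succeeds with conditional probability at least $(c_0/2)^t=n^{-o(1)}$. Hence whp some attempt succeeds. ∎

We pass to simple graphs as follows. Conditioned on being simple, $\mathcal{CM}_n$ is uniform. If $N\to\infty$ and $\sum_id_i^2=O(N)$, then the probability of being simple is bounded away from zero [J09]. In that case, and in particular for constant degrees, whp statements transfer to the uniform simple graph.

### 2.4. Reduction to small supports

**Lemma 2.4. [Truncation]** *For every $\gamma>0$ there are $\varepsilon\in(0,1)$ and $C$ such that the following holds for large $N$. Let $G$ satisfy (2.10), and let $0<\alpha\le2h/\log N$. Suppose that*
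$$\widetilde I(g)+\alpha J(g)\ge\alpha\|g\|\log N\tag{2.11}$$
*for all $g\ge0$ with $\|g\|\le1$ and $\operatorname{vol}(\operatorname{supp}g)\le N^{1-\varepsilon}$. Then $\alpha_\Phi(G)\ge\alpha-C/(\log N)^2$.*

*Proof.* Let $f>0$ with $\mu(f)=1$. The value of $\varepsilon$ is chosen in Step 3.

*Step 1: choice of a level.* We have $\operatorname{Ent}(f)=\mu(f\log f-f+1)$, and the integrand is non-negative. Hence
$$\int_{N^\varepsilon}^{N^{2\varepsilon}}\mu(f>K)\,dK\le\mu\big(f\,1_{\{f>N^\varepsilon\}}\big)\le\frac{\operatorname{Ent}(f)}{\varepsilon\log N-1}.\tag{2.12}$$
So there is a $K\in[N^\varepsilon,N^{2\varepsilon}]$ for which $S=\{f>K\}$ satisfies
$$K\mu(S)\le C\operatorname{Ent}(f)/(\log N)^2.\tag{2.13}$$
Put $f_1=f\wedge K$. By homogeneity, $\partial_1\partial_2\Phi=-(b/a)\partial_2^2\Phi<0$. Therefore $\Phi(a,b)\ge\Phi(a,K)+\Phi(K,b)$ whenever $a\ge K\ge b$. Since also $f_1\log f_1\ge0$ on $S$, we get
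$$\mathcal E_\Phi(f)\ge\mathcal E_\Phi(f\vee K)+\mathcal E_\Phi(f_1),\qquad\operatorname{Ent}(f)\le\mu(1_Sf\log f)+\mu(f_1\log f_1).\tag{2.14}$$

*Step 2: the upper part.* Let $g=f1_S/N$. Then $\|g\|\le1$, and $\operatorname{vol}(S)\le N^{1-\varepsilon}$ by Markov's inequality. At most $\operatorname{vol}(S)$ edges leave $S$, and $\widetilde\Phi$ is Lipschitz. Hence (2.11) gives
$$\alpha\,\mu(1_Sf\log f)=\alpha\big(\|g\|\log N-J(g)\big)\le\widetilde I(g)\le\mathcal E_\Phi(f\vee K)+CK\mu(S).\tag{2.15}$$

*Step 3: the lower part.* Let $z=\mu(f_1)\le1$, and suppose first that $z\ge1/K$. There is a universal $C_0$ with
$$u\log u-u+1\le C_0(1+\log_+u)(\sqrt u-1)^2,\qquad u>0.$$
Apply this to $u=f_1/z\le K^2$, and note that $\mu((\sqrt{f_1}-\sqrt z)^2)\le2\operatorname{Var}_\mu(\sqrt{f_1})$. With (2.10) we obtain
$$\mu(f_1\log f_1)\le\operatorname{Ent}(f_1)\le2C_0\gamma^{-1}(1+4\varepsilon\log N)\,\mathcal E_\Phi(f_1).$$
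Choose $\varepsilon\in(0,1)$ with $20C_0h\varepsilon\le\gamma$. Then $\alpha\mu(f_1\log f_1)\le\mathcal E_\Phi(f_1)$ for large $N$.

If instead $z<1/K$, then $\mu(f_1\log f_1)\le z\log K\le1$. Moreover $\mu(f1_S)\ge1-z\ge\frac12$, so that $\operatorname{Ent}(f)\ge c\log N$ by (2.12). Thus, in both cases,
$$\alpha\,\mu(f_1\log f_1)\le\mathcal E_\Phi(f_1)+C\operatorname{Ent}(f)/(\log N)^2.\tag{2.16}$$

The claim follows by adding (2.15) and (2.16), and using (2.13)–(2.14). ∎

## 3. Hardy inequalities on sparse sets

This section is deterministic. Section 3.1 states the key proposition. Its proof, in Section 3.4, combines a decomposition of the energy (Section 3.2) with a Hardy inequality for the remainder (Section 3.3).

### 3.1. Key proposition

Throughout Section 3, $G$ is a finite multigraph with all degrees at least $d$. We fix $g\ge0$ with $\|g\|\le1$ whose support $S$ is $\eta$-sparse.

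**Proposition 3.1. [Energy on sparse sets]** *The following hold with constants $L_0$ that do not depend on $G$, $g$ or $\eta$.*

(a) *For every $\zeta'\in(0,\zeta)$ there is an $L_0$ such that, for all real $L\ge L_0$,*
$$\widetilde I(g)+\frac\sigma{\ell L^3}J(g)\ge\Big(h-2\kappa\eta+\frac{\zeta'\sigma}{L^2}\Big)\|g\|.$$

(b) *For every $\theta\in(0,\pi)$ and $k\in\mathbb N$ there is an $L_0$ such that, if $L\ge L_0$ and every component of $Q_k$ has at most $q^L$ vertices, then*
$$\widetilde I(g)\ge\Big(h-2\kappa\eta+\frac{\theta^2\sigma}{L^2}\Big)\|g\|.$$

### 3.2. Orientation and decomposition of the energy

Given an orientation of $E$, write $\operatorname{in}(x)$ for the in-degree of $x$. A loop counts once as incoming and once as outgoing.

**Lemma 3.2. [Orientation]** *There is an orientation of $E$ such that*
$$\sum_xg(x)\,(\operatorname{in}(x)-1)_+\le\eta\|g\|.$$

*Proof.* Orient the edges that leave $S$ outwards, and the edges outside $S$ arbitrarily.

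A set of edges inside $S$ whose endpoints form the set $A$ has at most $\sum_{x\in A}(1+\eta\deg(x))$ elements. By the max-flow min-cut theorem, each edge inside $S$ can therefore split a unit load among its endpoints so that each $x$ receives at most $1+\eta\deg(x)$.

Now consider the transportation problem in which the first unit received by $x$ is free and every further unit costs $g(x)$. We have found a fractional solution of cost at most $\eta\|g\|$. The supplies and capacities of this problem are integers, so it has an optimal solution that is integral. Orient each edge towards the vertex that receives its load in that solution. ∎

Fix such an orientation. Let $S_1$ be the set of $x\in S$ with $\deg(x)=d$ and $\operatorname{in}(x)=1$. The directed cycles contained in $S_1$, including those of length one or two, are vertex-disjoint. We call their edges and vertices *cyclic*.

Let $P$ be the set of non-cyclic vertices of $S_1$. Then $P$ contains no directed cycle. Each $x\in P$ has one incoming edge and $q$ outgoing edges, none of which is cyclic. For an edge $e=(x\to y)$, put
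$$R_e=\begin{cases}\widetilde\Phi(g(x),g(y))&\text{if }e\text{ is cyclic},\\R(g(x),g(y))&\text{otherwise.}\end{cases}$$

**Lemma 3.3. [Decomposition]** *There is a $\beta_0>0$, depending only on $\Phi$ and $d$, such that*
$$\widetilde I(g)\ge(h-2\kappa\eta)\|g\|+X,\qquad X:=\beta_0\|g1_{P^c}\|+\sum_{e\in E}R_e .$$

*Proof.* By the definition of $R$, we have $\widetilde I(g)=\sum_xc(x)g(x)+\sum_eR_e$. Here $c(x)$ collects $\tau(\ell)$ for each non-cyclic edge out of $x$, and $\tau(-\ell)$ for each non-cyclic edge into $x$. Put
$$\beta(x)=c(x)-h\deg(x)+2\kappa(\operatorname{in}(x)-1)_+.$$
By Lemma 3.2, it suffices to show that $\beta=0$ on $P$ and $\beta\ge\beta_0\deg$ on $S\setminus P$.

If $x$ is cyclic, then (2.4) gives $\beta(x)=-\tau(\ell)-\tau(-\ell)>0$, and $\deg(x)=d$. Otherwise (2.4) gives
$$\beta(x)=\kappa\Big[\frac{\deg(x)}d-\operatorname{in}(x)+2(\operatorname{in}(x)-1)_+\Big].$$
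This vanishes on $P$. It is at least $\kappa\deg(x)/d$ if $\operatorname{in}(x)\ne1$. It is at least $\kappa\deg(x)/(d(d+1))$ if $\operatorname{in}(x)=1$ and $\deg(x)>d$. ∎

### 3.3. A Hardy inequality for the remainder

Let $A\subset P$. We call $M\colon A\to(0,1]$ *superadditive* if
$$M(x)\ge\sum_{y\in A\colon x\to y}M(y)\qquad\text{for all }x\in A.$$

**Lemma 3.4. [Hardy inequality]** *Let $T>0$ and $\Omega\in C^2([0,T])$ with $\Omega'>0$. There are $C$ and $L_0$, depending only on $\Phi$, $d$ and $\Omega$, such that the following holds for $L\ge L_0$. Let $M$ be superadditive on $A\subset P$, and put*
$$t(x)=\frac{\log(1/M(x))}{\ell L},\qquad F(t)=\begin{cases}\Omega'(t)-\Omega(t)^2,&t\le T-1/L,\\-\Omega(T)^2,&t>T-1/L.\end{cases}$$
*Then*
$$\sum_{e\in E}R_e\ge\frac{d\sigma}{L^2}\sum_{x\in A}\Big(F(t(x))-\frac CL\Big)g(x)-\frac CL\,\|g1_{A^c}\|.$$

*Proof.* For $u\in(0,1]$ write $t=\log(1/u)/(\ell L)$. Define
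$$W(u)=\frac{d\sigma}L\,\Omega(t),\qquad q^{-LT}\le u\le1,$$
and extend $W$ affinely to $[0,q^{-LT}]$ so that it is continuously differentiable. For $u>q^{-LT}$,
$$W'(u)=-\frac{d\sigma\,\Omega'(t)}{\ell L^2u},\qquad W''(u)=\frac{d\sigma}{\ell L^2u^2}\Big[\Omega'(t)+\frac{\Omega''(t)}{\ell L}\Big].$$
So for large $L$, the function $W$ is convex and decreasing on $[0,1]$. It varies by $O(L^{-2})$ on the affine piece, and $\sup|W|\le C/L\le w_0$.

If $t\le T-1/L$, then $W(u/q)-W(u)=d\sigma\Omega'(t)/L^2+O(L^{-3})$. If $t>T-1/L$, then $W(u/q)\ge W(u)$ and $W(u)=d\sigma\Omega(T)/L+O(L^{-2})$. In both cases the expansion in (2.5) yields
$$W(u/q)-\Lambda(W(u))\ge\frac{d\sigma}{L^2}\Big(F(t)-\frac CL\Big).\tag{3.1}$$

Extend $M$ by zero outside $A$. For cyclic edges use $R_e\ge0$. For every other edge $e=(x\to y)$, use (2.5) with $w=W(M(y))$. Sum over the edges and collect the coefficient of each $g(x)$.

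For $x\notin A$ this coefficient is at least $-C\deg(x)/L$. For $x\in A$ it equals
$$\frac1q\sum_{x\to y}W(M(y))-\Lambda(W(M(x))),$$
where the sum runs over the $q$ outgoing edges. Each $y\in A$ occurs at most once in this sum, because its in-degree is one. So the average of the $q$ values $M(y)$ is at most $M(x)/q$. Since $W$ is convex and decreasing, the first term is at least $W(M(x)/q)$. Now apply (3.1). ∎

### 3.4. Proof of Proposition 3.1

For $x\in A\subset P$, let $D_A(x)$ be the set of vertices that can be reached from $x$ by a directed path inside $A$, including $x$ itself. Vertices of $A$ have in-degree one, and $A$ contains no directed cycle. Hence $D_A(x)$ is the disjoint union of $\{x\}$ and the sets $D_A(y)$ with $y\in A$ and $x\to y$.

*Proof of (a).* Take $A=P$, and define recursively
$$M(x)=\max\Big\{g(x),\ \sum_{y\in P\colon x\to y}M(y)\Big\}.$$
By induction, $0<g(x)\le M(x)\le\sum_{y\in D_P(x)}g(y)\le1$. So $M$ is superadditive, and
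$$\frac\sigma{\ell L^3}J(g)\ge\frac{d\sigma}{L^2}\sum_{x\in P}t(x)g(x).\tag{3.2}$$

Fix $\zeta''\in(\zeta',\zeta)$, and put $\Omega(t)=-\operatorname{Ai}'(t-\zeta'')/\operatorname{Ai}(t-\zeta'')$ for $t\ge0$. The Airy equation $\operatorname{Ai}''(s)=s\operatorname{Ai}(s)$ gives
$$\Omega'(t)-\Omega(t)^2+t=\zeta'',\qquad\Omega'(t)=\frac{\int_{t-\zeta''}^\infty\operatorname{Ai}(s)^2\,ds}{\operatorname{Ai}(t-\zeta'')^2}>0.$$
Since $\operatorname{Ai}(s)\sim cs^{-1/4}\exp(-\frac23s^{3/2})$, we have $\Omega'(t)\to0$ as $t\to\infty$. Choose $T$ with $\Omega'(T)<\zeta''-\zeta'$. Then, for large $L$ and all $t\ge0$,
$$F(t)+t-\frac CL\ge\zeta''-\Omega'(T)-\frac{C+1}L\ge\zeta'.$$
Lemma 3.4 and (3.2) now give, for large $L$,
$$X+\frac\sigma{\ell L^3}J(g)\ge\frac{\zeta'\sigma}{L^2}\|g1_P\|+\Big(\beta_0-\frac CL\Big)\|g1_{P^c}\|\ge\frac{\zeta'\sigma}{L^2}\|g\|.$$
The claim follows from Lemma 3.3. ∎

*Proof of (b).* Take $A=P\cap Q_k$. We first show that
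$$\|g1_{A^c}\|\le C_kX.\tag{3.3}$$
The contribution of $P^c$ is at most $X/\beta_0$. From each $x\in P\setminus Q_k$, follow a shortest path to a vertex of degree larger than $d$, and stop at its first vertex $z\notin P$. This path has at most $k$ edges. Applying (2.6) along it, we get
$$g(x)\le C_k\Big[g(z)+\sum_{e\text{ on the path}}R_e\Big].$$
All vertices before $z$ have degree $d$. Hence each edge lies on at most $C_k$ of these paths, and each $z$ is the end of at most $C_k\deg(z)$ of them. Summing over $x$ proves (3.3).

Next put $M(x)=q^{-L}|D_A(x)|$. The set $D_A(x)$ lies in one component of $Q_k$, so $q^{-L}\le M(x)\le1$. Thus $M$ is superadditive and $t(x)\in[0,1]$.

Choose $\theta'\in(\theta,\pi)$ and $T>1$ with $\theta'T<\pi$, and put
$$\Omega(t)=\theta'\tan\big(\theta'(t-T/2)\big),\qquad0\le t\le T.$$
Then $\Omega'-\Omega^2=(\theta')^2$. For large $L$ we have $1\le T-1/L$, so Lemma 3.4 gives
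$$X\ge\frac\sigma{L^2}\Big((\theta')^2-\frac CL\Big)\|g1_A\|-\frac CL\|g1_{A^c}\|.$$
Together with (3.3), this yields
$$\Big(1+\frac{C_k}L\Big)X\ge\frac\sigma{L^2}\Big((\theta')^2-\frac CL\Big)\|g\|.$$
Hence $X\ge\theta^2\sigma L^{-2}\|g\|$ for large $L$, and the claim follows from Lemma 3.3. ∎

## 4. Proof of Theorems 1.1 and 1.2

In this section $N=dn$. We use the scale
$$L=\Big(\frac{\sigma\log N}{h\ell}\Big)^{1/3},\qquad\text{for which}\qquad\frac\sigma{L^2}=\frac{h\ell L}{\log N}=\sigma^{1/3}\Big(\frac{h\ell}{\log N}\Big)^{2/3}.\tag{4.1}$$
Since $\log N=\log n+O(1)$, it suffices to prove both theorems with $\log N$ in place of $\log n$.

### 4.1. Lower bound

By Lemma 2.2 and the transfer to simple graphs, $G_n$ satisfies (2.10) whp. Let $\varepsilon$ be given by Lemma 2.4. Whp, all sets of volume at most $N^{1-\varepsilon}$ are $\eta$-sparse with $\eta=O(1/\log N)=o(L^{-2})$.

Fix $\zeta'\in(0,\zeta)$ and define $\alpha$ by
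$$\alpha\log N=h-2\kappa\eta+\zeta'\sigma/L^2 .$$
For large $n$ we have $\sigma/(\ell L^3)=h/\log N\le\alpha\le2h/\log N$. Since $J(g)\ge0$, Proposition 3.1(a) implies (2.11). By Lemma 2.4, whp,
$$\alpha_\Phi(G_n)\log N\ge h+\frac{\zeta'\sigma}{L^2}-O\Big(\frac1{\log N}\Big).$$
As $\zeta'<\zeta$ is arbitrary, this is the lower bound in Theorem 1.2.

### 4.2. Upper bound

We prove Theorem 1.1, which also completes the proof of Theorem 1.2. We may assume that $G$ is connected, since otherwise $\alpha_\Phi(G)=0$.

Fix $\delta>0$. Let $\psi(t)$ be proportional to $\operatorname{Ai}(t-\zeta)$ on $[0,T]$. Continue it on $[T,\infty)$ by the decreasing exponential with the same value and derivative at $T$, and normalise so that $\int_0^\infty\psi^2=1$.

The function $\operatorname{Ai}(t-\zeta)$ vanishes at $0$ and solves $-y''+ty=\zeta y$. We can therefore take $T$ so large that
$$\int_0^\infty\big[\psi'(t)^2+t\psi(t)^2\big]\,dt\le\zeta+\delta.\tag{4.2}$$
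Note that $\psi>0$ on $(0,\infty)$, and that $|\psi'(t)/\psi(t)|\le C/(t\wedge1)$.

Let $u_j=Z^{-1}\psi((j+1)/L)^2$ for $j\ge0$, where $Z\sim L$ is chosen so that $\sum_ju_j=1$. Let $g$ be the radial function (2.7) on $\mathcal T_d$. Then
$$u_0=O(L^{-3}),\qquad|\log(u_{j+1}/u_j)|\le\frac C{(j+1)\wedge L}.$$
Summing (2.8) over $j$ and using (2.4), we obtain
$$I(g)=h+\frac\sigma{L^2}\Big[\int_0^\infty(\psi')^2+o(1)\Big].\tag{4.3}$$
Since $\sum_ju_j\log(1/u_j)=O(\log L)$, we also have
$$J(g)=\sum_ju_j\log\frac{2dq^j}{u_j}=\ell L\Big[\int_0^\infty t\psi(t)^2\,dt+o(1)\Big].\tag{4.4}$$

Fix a covering map $\mathcal T_d\to G$, and let $\bar g(x)$ be the sum of $g$ over the fibre above $x$. Then $\bar g>0$ and $\|\bar g\|=1$. The lifts of an edge $\{x,y\}$ form a perfect matching between the fibres above $x$ and $y$. Being convex and homogeneous, $\Phi$ is subadditive, and hence $I(\bar g)\le I(g)$. Moreover $J(\bar g)\le J(g)$, because $\bar g(x)$ dominates each value of $g$ in its fibre.

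Applying (2.1) to $\bar g$ and using (4.1)–(4.4), we get
$$\alpha_\Phi(G)\log N\le\frac{I(g)}{1-J(g)/\log N}\le h+\frac\sigma{L^2}\,[\zeta+\delta+o(1)].$$
The error term does not depend on $G$, and $\delta$ is arbitrary. ∎

## 5. Proof of Theorem 1.3

Assumption (IR) gives $\log N=\log n+O(1)$, so we may again work with $\log N$. By the transfer described in Section 2.3, it suffices to treat $\mathcal{CM}_n$.

### 5.1. Lower bound

Take $\varepsilon$ and $\eta=O(1/\log N)$ as in Section 4.1, and $k$ from Lemma 2.3. Put $L=\log_q\log N$. Whp, every component of $Q_k$ has at most $q^L$ vertices.

Fix $\theta\in(0,\pi)$ and define $\alpha$ by $\alpha\log N=h-2\kappa\eta+\theta^2\sigma/L^2$. Proposition 3.1(b) and $J(g)\ge0$ imply (2.11). By Lemma 2.4, whp,
$$\alpha_\Phi(\mathcal{CM}_n)\log N\ge h+\frac{\theta^2\sigma\ell^2}{(\log\log N)^2}-O\Big(\frac1{\log N}\Big).$$
As $\theta<\pi$ is arbitrary, the lower bound follows.

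### 5.2. Upper bound

Now let $L\sim(\log\log n)/\ell$ be the integer in Lemma 2.3(b), and consider the subtree provided there. Define $g$ on its levels $0,\dots,L$ by (2.7), with
$$u_j=\sin^2\frac{\pi(j+1)}L\quad(0\le j\le L-2),\qquad u_{L-1}=e^{-\sqrt L},\qquad u_L=e^{-L^2}.$$
The last two weights are needed because $\Phi(a,b)$ may diverge as $b\downarrow0$.

Put $g=N^{-2}$ on all other vertices of $\mathcal{CM}_n$. On level $L+1$ this corresponds to $u_{L+1}=2dq^{L+1}N^{-2}$, which is smaller than $u_L$ for large $n$. All edges at levels $0,\dots,L$ belong to the subtree, and $g$ is constant elsewhere. Hence
$$I(g)=\frac1d\sum_{j=0}^L\Phi(qu_j,u_{j+1}).$$

By (2.2), the last three terms are $O(L^{-3/2})$, $O(L^2e^{-\sqrt L})$ and $O(e^{-L^2}\log N)$. Each of these is $o(1/L)$.

To the remaining terms we apply (2.8). For $j\le L-3$, the ratios $u_{j+1}/u_j$ lie in $[\frac14,4]$, and $\sum_{j\le L-3}|\log(u_{j+1}/u_j)|=O(\log L)$. Furthermore,
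$$\sum_{j\le L-2}u_j=\frac L2,\qquad u_0=u_{L-2}=O(L^{-2}),\qquad\sum_{j\le L-3}\big(\sqrt{u_j}-\sqrt{u_{j+1}}\big)^2=\frac{\pi^2+o(1)}{2L},$$
and each term of the last sum is $O(L^{-2})$. With (2.4), we conclude that
$$I(g)=\frac{hL}2+\frac{\pi^2\sigma+o(1)}{2L},\qquad\frac L2\le\|g\|\le L.$$

Let $\hat g=g/\|g\|$. On levels $0,\dots,L$ we have $\hat g\ge e^{-2L^2}$ for large $n$. The other vertices contribute $O(N^{-1}\log N)$ to $J(\hat g)$. So $J(\hat g)=O(L^2)$, and (2.1) gives
$$\alpha_\Phi(\mathcal{CM}_n)\log N\le\Big(h+\frac{\pi^2\sigma+o(1)}{L^2}\Big)\Big(1+O\Big(\frac{L^2}{\log N}\Big)\Big)=h+\frac{\pi^2\sigma+o(1)}{L^2}.$$
This matches the lower bound and completes the proof. ∎
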